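# Level Repulsion in Almost Every Three-Dimensional Box with a Pointlike Scatterer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a three-dimensional rectangular box with a pointlike scatterer at its center. For almost all side lengths, the fraction of normalized spacings below $s$ is proved to be $O(s^2)$ at high energy, provided the inverse formal strength is at most of the order of the square root of the energy. For larger inverse strength the repulsion disappears. The parabolic band proposed by Shigehara and Cheon is thus the exact condition for level repulsion. No hypothesis on the unperturbed spectrum is used. The main step is a proof that the triple correlation of the empty box is Poissonian for almost all side lengths.

## I. Introduction

A pointlike scatterer is the simplest model of an impurity in a quantum billiard. It leaves almost every classical orbit unchanged, yet it can make the quantum levels repel, as Šeba observed [1]. For three dimensions, Shigehara and Cheon [2] argued heuristically that a scatterer of formal strength $\bar v$ acts strongly at energy $z$ when $\bar v^{-1}$ lies in a band of width proportional to $\sqrt z$. They supported this with numerical spacing distributions for a box with a central scatterer.

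Bogomolny, Gerland and Schmit [3] later derived linear repulsion by assuming that the unperturbed levels are Poissonian, which is the Berry–Tabor conjecture [4]. Unconditional results are fewer. Rudnick and Ueberschär [5] found the mean displacement of the levels on three-dimensional tori. Kurlberg [6] proved repulsion on the cubic torus, and Lutsko [7] obtained the limiting spacing law there. These two works rest on the arithmetic degeneracies of the cube, which a generic box lacks.

For a generic box, a small perturbed spacing is governed by clusters of three unperturbed levels. Kim, Marklof and Welsh [8] recently proved that the pair correlation of Diophantine boxes in three dimensions is Poissonian. Poissonian triple correlation is known for almost all flat tori of dimension at least six [9], for almost all diagonal forms in sufficiently many variables [10], and on average for two-dimensional tori [11]. None of these covers the three-dimensional box.

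The first purpose of this paper is to prove that, for almost every box, the central scatterer produces level repulsion exactly in the parabolic regime. The second is to supply the missing triple correlation. To our knowledge both results are new. The difficulty is that the variance of the triple count imposes four conditions on two shape parameters, and mean-square estimates then fail by an arbitrarily small power. We gain that power from the Gowers uniformity of theta sums.

Sec. II states both theorems and deduces the one on the scatterer from the one on the empty box. Sec. III reduces the latter to a single range of frequencies, which is treated in Sec. IV. Sec. V gives the conclusion.

## II. Condition for Level Repulsion in terms of Formal Strength

Take a particle of mass $1/2$ in a Dirichlet box with sides $l_1,l_2,l_3$ and volume $V$. Its levels are
$$Q(m)=\alpha_1m_1^2+\alpha_2m_2^2+\alpha_3m_3^2,\qquad \alpha_j=\pi^2/l_j^2 .$$
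Let $\mathcal X$ be the set of all positive integers ($\varrho=1$) or of the odd ones ($\varrho=1/2$). For almost every box the values of $Q$ on $\mathcal X^3$ are distinct, and we list them as $E_1<E_2<\cdots$. Their mean counting function is $\bar N(E)=\varrho^3VE^{3/2}/6\pi^2$. Write $\tilde E=\bar N(E)$, and let $N_X$ be the number of $E_n$ in $[X,2X]$.

**Theorem 1.** *For Lebesgue-almost every $(l_1,l_2,l_3)$, both choices of $\mathcal X$, and all bounded Jordan measurable sets $\mathcal K_1\subset\mathbb R$, $\mathcal K_2\subset\mathbb R^2$, as $X\to\infty$,*
$$N_X^{-1}\#\{i\ne k:\ E_k\in[X,2X],\ \tilde E_i-\tilde E_k\in\mathcal K_1\}\to|\mathcal K_1|,$$
$$N_X^{-1}\#\{i,j,k\text{ distinct}:\ E_k\in[X,2X],\ (\tilde E_i-\tilde E_k,\tilde E_j-\tilde E_k)\in\mathcal K_2\}\to|\mathcal K_2|.$$

Now put the scatterer at the center. It affects only the states with all $m_j$ odd, so we take that $\mathcal X$. The perturbed levels solve [2]
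$$\bar G(z)\equiv\frac8V\sum_n\Big(\frac1{z-E_n}+\frac{E_n}{E_n^2+\Lambda^2}\Big)=\bar v^{-1},\tag{1}$$
where $\Lambda$ is a fixed mass scale. There is one solution $z_n$ in each interval $(E_n,E_{n+1})$. Define
$$P_X(s)=N_X^{-1}\#\{n:\ E_n\in[X,2X],\ \tilde z_n-\tilde z_{n-1}\le s\}.$$
The strength may be chosen differently for each $X$.

**Theorem 2.** *There are absolute constants $C,c>0$ such that the following holds for almost every box, along any sequence $X\to\infty$.*

*(i) If $|\bar v^{-1}|\le b\sqrt X$, then $\limsup P_X(s)\le Cs^2$ for $0<s\le c/(1+b)$.*

*(ii) If $|\bar v^{-1}|/\sqrt X\to\infty$, then $\liminf P_X(s)\ge s-s^2/2$ for all $s>0$.*

We deduce this from Theorem 1. Use the variable $\xi=\bar N'(X)z$, and let $Y$ be the set of rescaled levels $\xi_k$ with $E_k\in[X/2,4X]$. By Weyl's law, the other poles and the counterterms contribute $O(\sqrt X)$ to $\bar G(z)$ for $z\in[0.9X,2.1X]$. Eq. (1) becomes
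$$g(\xi)\equiv\sum_{\xi_k\in Y}\frac1{\xi-\xi_k}=\frac{4\pi^2\bar v^{-1}}{\sqrt X}+O(1).\tag{2}$$
By Theorem 1, for fixed $r$ and large $X$,
$$\#\{\text{triples in }Y\text{ of diameter}\le r\}\ll r^2N_X,\tag{3}$$
with an absolute constant.

We need the discrete Hilbert transform, which is also used for Eq. (1) in Ref. [7]. Cut the line into cells of length $r$, and let a finite set have $n_a$ points in cell $a$. For $\zeta$ in cell $a'$, sum $1/(\zeta-\xi)$ over any subset that contains all points farther than $2r$ from $\zeta$ and none within $r/8$. The sum is $O(h_{a'}/r)$, where
$$h_{a'}=\Big|\sum_{a\ne a'}\frac{n_a}{a'-a}\Big|+\sum_a\frac{n_a}{1+(a-a')^2},\qquad \sum_ah_a^p\ll_p\sum_an_a^p\quad(1<p<\infty).\tag{4}$$
The last inequality follows from the theorem of M. Riesz.

*Proof of (i).* The variables $\xi$ and $\tilde z$ have comparable scales, so it suffices to count those $n$ for which the two solutions around $\xi_n$ are within $s$ in the variable $\xi$. Put $r=10s$. By Eq. (3) we may discard every $n$ for which $\xi_n$ lies in a triple of diameter at most $2r$.

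For the remaining $n$, the set $\mathcal C$ of levels within $r$ of $\xi_n$ has at most two elements. One of the two solutions, say $\zeta$, has all of $\mathcal C$ on one side. Hence $\mathcal C$ contributes at least $1/s$ in modulus to $g(\zeta)$. For small $c$, Eq. (2) gives $|g(\zeta)|\le1/(4s)$. So $Y\setminus\mathcal C$ contributes at least $3/(4s)$ in modulus.

Let $D_k$ be the distance from $\xi_k$ to its second nearest neighbor in $Y$, and put $r_j=2^jr$. Split $Y$ into $Y_0=\{D_k\le r\}$ and $Y_j=\{r_{j-1}<D_k\le r_j\}$ for $j\ge1$. Then $|Y_j|\ll r_j^2N_X$, by Eq. (3) if $r_j<1$ and trivially otherwise. For $j\geq1$, a cell of length $r_j$ holds at most four points of $Y_j$. The cell counts of $Y_j$ therefore satisfy $\sum n_a^p\ll r_j^2N_X$, with $p=4$ for $j\ge1$ and, by Eq. (3), with $p=3$ for $j=0$.

Let $H_j(\zeta)$ be the contribution of the points of $Y_j\setminus\mathcal C$ farther than $r_j/8$ from $\zeta$. A point of $Y\setminus\mathcal C$ omitted from all the $H_j$ has $D_k>4|\xi_k-\zeta|$, so it is one of the two levels nearest to $\zeta$. Such points contribute at most $2/(9s)$. Thus $\sum_j|sH_j(\zeta)|\ge1/2$.

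A cell of length $r_j$ contains $O(r_j/s)$ of the points $\zeta$. Eq. (4) gives
$$\sum_\zeta|sH_0(\zeta)|^3\ll s^2N_X,\qquad \sum_\zeta|sH_j(\zeta)|^4\ll2^{-j}s^2N_X\quad(j\ge1).$$
The inequalities of Minkowski and Chebyshev now bound the number of $\zeta$ by $O(s^2N_X)$. ∎

*Proof of (ii).* Suppose $\bar v^{-1}/\sqrt X\to+\infty$; the other sign is symmetric. Fix $\epsilon>0$. Summing over those $n$ with $\xi_{n+1}-\xi_n>2\epsilon$, Eqs. (3) and (4) give $\sum|g(\xi_n+\epsilon)|^3\ll_\epsilon N_X$. Since $\bar G$ decreases between its poles, all but $o(N_X)$ solutions lie within $2\epsilon$ of the pole on their left. It remains to count small unperturbed spacings.

By Theorem 1 there are $(s+o(1))N_X$ pairs $i<j$ with $\tilde E_j-\tilde E_i\le s$. Each nonconsecutive pair gives its own triple $i<i+1<j$ of diameter at most $s$. There are at most $(s^2/2+o(1))N_X$ of these. Letting $\epsilon\to0$ finishes the proof. ∎

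## III. Level Correlations of the Empty Box

We write $e(x)=e^{2\pi ix}$ and $\mathbb T=\mathbb R/\mathbb Z$. The notation $A\lesssim B$ means $A\ll_\varepsilon R^\varepsilon B$ for every $\varepsilon>0$. The representation by theta sums follows Refs. [8,12].

Fix a compact interval $I\subset(0,\infty)$, nine real even functions $\phi_{ij}\in C_c^\infty(\mathbb R)$, and $h$ with $\hat h\in C_c^\infty(\mathbb R^2)$. Define
$$S_R(\alpha)=R^{-3}\sum\prod_{i,j}\phi_{ij}\Big(\frac{m_{ij}}R\Big)\,h\big(R[Q(m_1)-Q(m_3)],\,R[Q(m_2)-Q(m_3)]\big),$$
summed over distinct $m_1,m_2,m_3\in\mathcal X^3$. Let $M_R(\alpha)$ be the same expression with the sum replaced by $\varrho^9$ times the integral over $(0,\infty)^9$.

**Proposition 3.** *For some $c>0$, $\int_{I^3}|S_R-M_R|\,d\alpha\ll R^{-c}$. The same holds for pairs.*

This implies Theorem 1. Along $R_k=k^{2/c}$ the errors are summable, so $S_R-M_R\to0$ almost everywhere, simultaneously for countably many test functions. Approximating indicator functions from above and below gives vague convergence of the underlying positive measures. Since $R_{k+1}/R_k\to1$, it holds for all $R\to\infty$.

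Put $X=R^2$ and $\lambda=E_k/X$. In the variables $\lambda$, $R(E_i-E_k)$, $R(E_j-E_k)$, the limit has density $\bar N'(\lambda)^3$. Unfolding multiplies each difference by $\bar N'(\lambda)+o(1)$. The triple count is therefore asymptotic to $|\mathcal K_2|R^3\int_1^2\bar N'(\lambda)\,d\lambda\sim|\mathcal K_2|N_X$. Pairs are treated in the same way.

### A. Counting estimates

We use repeatedly that a nonzero integer $k\ll R^2$ is a difference of two squares in $\lesssim1$ ways. For a triple $x$ of distinct positive integers $\ll R$, put $u(x)=(x_1^2-x_3^2,\,x_2^2-x_3^2)$. Each value of $u$ arises $\lesssim1$ times.

For $t\in\mathbb R^2$ with $|t|\asymp T\ge1$, and a large constant $C$, let
$$L(t)=\#\{k\in\mathbb Z^2\setminus\{0\}:\ |k|\le CR^2,\ |t\cdot k|\le C\}.$$
The convex region has area $O(R^2/T)$. If it contains two independent lattice points, then $L(t)\le C_1R^2/T$. We call $t$ *ordinary* when this inequality holds.

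If $L(t)\ge\lambda>C_1R^2/T$, all the points are multiples of one $k$, with $|k|\ll R^2/\lambda$ and $|t\cdot k|\ll1/\lambda$. Hence $L\ll R^2$ always. Summing $1/(\lambda T|k|)$ over such $k$, we find
$$\text{relative measure of }\{|t|\asymp T:\ L(t)\ge\lambda\}\ \ll\ R^2/(\lambda^2T).\tag{5}$$
The same bound holds for the measure of $\alpha'\in I$ when $t=T(\alpha,\pm\alpha')$ with $\alpha\in I$ fixed, because then $|k_1|\asymp|k_2|$.

Let $1\le T\ll R$. Let $\mathcal N_T(\alpha,\alpha')$ count pairs of triples $x,y$ as above with $|\alpha u(x)\pm\alpha'u(y)|\le1/T$, for a fixed sign. Then
$$\mathcal N_T\lesssim L(T\alpha,\pm T\alpha')^{3/2},\qquad \iint_{I^2}\mathcal N_T\lesssim R^3T^{-2}.\tag{6}$$

For the first bound, join $(x,y)$ to $(x',y')$ when $x\neq x'$, $y\ne y'$ and $|\alpha(x^2-x'^2)\pm\alpha'(y^2-y'^2)|\le2/T$. This graph has $\lesssim L$ edges, and each solution gives a triangle. A graph with $n$ edges has $O(n^{3/2})$ triangles.

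For the second bound, fix $u=u(x)$, and let $\gcd(u)$ be the greatest common divisor of its entries. The vector $v=u(y)$ must satisfy $|v|\ll|u|$ and $|\det(u,v)|\ll|u|/T$. This leaves $O(|u|/T+\gcd(u))$ values of $v$, each admissible on a set of measure $O(1/(T|u|))$. There are $O(R^3)$ values of $u$, and $\sum_{0<|u|\ll R^2}\gcd(u)/|u|\lesssim R^2$. The bound follows.

Given $q_0\ge1$, split $I^2$ into the ordinary part $\Omega_2$, the nonordinary part $\Omega_0$ where $L>R^2/q_0$, and the rest $\Omega_1$. Summing Eqs. (5) and (6) over dyadic ranges $L\asymp R^2/q$ gives
$$\sup_\alpha\int\mathbf 1_{\Omega_0}\mathcal N_T\,d\alpha'\lesssim\frac{q_0^{1/2}R}T,\qquad \iint_{\Omega_1}\mathcal N_T^2\lesssim\frac{R^4}{q_0T},\qquad \iint_{\Omega_2}\mathcal N_T^2\lesssim\frac{R^6}{T^{7/2}}.\tag{7}$$
The first bound also holds with $\alpha,\alpha'$ interchanged. The same summation shows that $\iint_{I^2}\mathcal N_T^2\lesssim R^4/T$ when $T\ge R^{4/5}$.

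### B. Reduction to theta sums

First remove the terms of $S_R$ in which two points share a coordinate. Write $m_i=(x_i,y_i,z_i)$, and suppose $x_1=x_2$. Since $h$ decays rapidly, we may assume that the three values of $Q$ lie within $R^{-1+\varepsilon}$ of each other.

If $x_3=x_1$, Eq. (6) bounds the integrated count by $\lesssim R\cdot R$. If $x_3\ne x_1$, put $k=(y_1^2-y_2^2,z_1^2-z_2^2)$, whose entries must both be nonzero. The admissible $\alpha$ have measure $\lesssim(R|k|)^{-1}(R|x_1^2-x_3^2|)^{-1}$. The first factor sums to $\lesssim R$, the second to $\lesssim R^{-1}$, and $(y_3,z_3)$ has $O(R^2)$ values. So the removed terms have $L^1$ norm $\lesssim R^{-1}$.

For $t=(t_1,t_2)$ put $t_3=-t_1-t_2$ and $t_*=\min_i|t_i|$. By Fourier inversion, the remaining terms equal $S[\mathbb R^2]$, where
$$S[B]=R^{-1/2}\int_B\hat h(t/R)\prod_{j=1}^3F^{(j)}(\alpha_jt)\,dt,\qquad F^{(j)}(t)=R^{-3/2}\sum_x\prod_i\phi_{ij}\Big(\frac{x_i}R\Big)e(t\cdot u(x)).$$
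Here $x\in\mathcal X^3$ has distinct entries, and only $|t|\ll R$ contributes. We write $F$ for any of the $F^{(j)}$.

Let $\theta(s)=R^{-1/2}\sum_{x\in\mathcal X}\phi(x/R)e(sx^2)$, with subscripts and primes marking different cutoffs $\phi$. Inclusion–exclusion gives
$$F(t)=\theta_1(t_1)\theta_2(t_2)\theta_3(t_3)+O\Big(R^{-1/2}\Big[1+\sum_i|\theta_i(t_i)\theta'_i(t_i)|\Big]\Big).\tag{8}$$

To bound integrals of nonnegative functions over $I$, we majorize $\mathbf 1_I$ by a Schwartz function with Fourier support in $[-1,1]$. The divisor bound then gives
$$\int_I|\theta(\alpha s)|^2d\alpha\lesssim1+\frac1{R|s|},\qquad\int_I|\theta(\alpha s)|^4d\alpha\lesssim1+\frac1{|s|}.$$
Also $\int_{\mathbb T}|\theta|^4\lesssim1$ and $\int_{\mathbb T^2}|F|^2\lesssim1$. Two of the $|t_i|$ are comparable to $|t|$, so Hölder's inequality gives
$$\int_I|F(\alpha t)|\,d\alpha\lesssim\min\Big(R,\,1+\frac1{Rt_*}\Big)^{1/2}\Big(1+\frac1{|t|}\Big)^{1/2}.\tag{9}$$

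### C. Mean-square estimates

Regard $F_t(\alpha)=F(\alpha t)$ as a vector in $L^2(I)$, and put $J(t,t')=\langle F_t,F_{t'}\rangle$. Then
$$\|S[B]\|_{L^2(I^3)}^2\ll R^{-1}\iint_{B\times B}|J^{(1)}J^{(2)}J^{(3)}|\,dt\,dt'.\tag{10}$$
For $|t|\geq1$, the quantity $A(t)=\max_j\|F^{(j)}_t\|$ satisfies
$$A(t)^2\lesssim1+L(t)/R\ll R.\tag{11}$$
Indeed, $A^2\ll R^{-3}\#\{(x,y):|t\cdot(u(x)-u(y))|\le1\}$. The equation $u(x)-u(y)=k$ has $\lesssim R^3$ solutions if $k=0$. If $k\neq0$, fixing $x_3,y_3$ and using the divisor bound shows that it has $\lesssim R^2$.

On the annulus $|t|\asymp T$, with $1\le T\ll R$, use the measure $d\mu=T^{-2}dt$. Put
$$\tau(B)=\int_BA^2d\mu\lesssim1,\qquad\mathcal H(B,B')=\int_B\int_{B'}|J|^2d\mu\,d\mu .$$

**Lemma 4.** *For every measurable subset $B$ of the annulus,*
$$\mathcal H(B,B)\lesssim\frac{\tau(B)^{2/3}}{TR^2}+T^{-7/2}.\tag{12}$$
*If $0<\sigma\le1$ and $\sigma T\ge R^{4/5}$, any family of sectors $\mathcal S$ of aperture $\asymp\sigma$ with bounded overlap satisfies*
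$$\sum_{\mathcal S}\mathcal H(\mathcal S,\mathcal S)\lesssim\frac{\sigma^{1/2}}{TR^2}.\tag{13}$$

*Proof.* Let $\Sigma_B=\int_BF_t\otimes\bar F_t\,d\mu$. This is a positive operator with trace at most $\tau(B)$, and $\mathcal H(B,B')=\operatorname{tr}\Sigma_B\Sigma_{B'}$. In particular $\mathcal H(B,B')^2\le\mathcal H(B,B)\mathcal H(B',B')$.

Majorize $\mathbf 1_B$ by $\psi(t/T)$, where $\psi\ge0$ is a Schwartz function with Fourier support in the unit disc. This gives an operator $\Sigma\ge\Sigma_B$ with kernel $O(R^{-3}\mathcal N_T)$. Split the kernel according to $\Omega_0,\Omega_1,\Omega_2$. By Eq. (7) and Schur's test, the first part has operator norm $\lesssim q_0^{1/2}/(TR^2)$. The rest has squared Hilbert–Schmidt norm $Z\lesssim1/(q_0TR^2)+T^{-7/2}$. Thus
$$\mathcal H(B,B)\le\operatorname{tr}\Sigma_B\Sigma\lesssim\frac{q_0^{1/2}\tau(B)}{TR^2}+\mathcal H(B,B)^{1/2}Z^{1/2}.$$
Taking $q_0=\max(1,\tau(B)^{-2/3})$ gives Eq. (12).

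For a sector, adapt $\psi$ to a $T\times\sigma T$ rectangle. The resulting kernel $k_{\mathcal S}$ is $O(\sigma R^{-3})$ times the number of pairs $x,y$ with $\alpha u(x)-\alpha'u(y)$ in the dual rectangle. A vector of length $\asymp1/(\gamma T)$, with $\sigma\le\gamma\le1$, lies in $O(\gamma/\sigma)$ dual rectangles. Hence
$$|k_{\mathcal S}|\ll\sigma R^{-3}\mathcal N_{\sigma T},\qquad\sum_{\mathcal S}|k_{\mathcal S}|\ll R^{-3}\sum_{\gamma\text{ dyadic}}\gamma\,\mathcal N_{\gamma T}.$$
Multiply these and integrate. By Cauchy–Schwarz, $\iint\mathcal N_{\sigma T}\mathcal N_{\gamma T}\lesssim R^4/(T\sqrt{\sigma\gamma})$, which gives Eq. (13). ∎

Eqs. (10) and (12) imply
$$\|S[B]\|_2^2\lesssim\sup_BA^2\cdot\big[(T/R)^3\tau(B)^{2/3}+T^{1/2}/R\big].\tag{14}$$

### D. Division of the frequency plane

Put $T_0=R^{-7/4}$. In each case below, points already treated are excluded.

(a) *$|t|\le T_0$.* Replacing each sum over $x_i$ by its integral changes $F$ by $O(R^{3/4})$, and $S[B]$ by $O(R^{-1/4})$. The integral version of $\theta(s)$ is $O(R^{1/2}(1+R^2|s|)^{-1/2})$, so extending the range to all $t$ costs $O(R^{-1/2})$. This produces $M_R$.

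(b) *$T_0<|t|\le R^{1/6}$.* By Eq. (9), the part $|t|\asymp T$ has $L^1$ norm
$$\lesssim R^{-1/2}(T^2+TR^{-1/2})(1+1/T)^{3/2}\ll R^{-1/8}.$$

(c) *$t_*<T_0$.* Say $|t_1|<T_0$. Expand $J$ and use $\int_Ie(\alpha w)d\alpha\ll\min(1,1/|w|)$. With $k=x_2^2-x_3^2$ and $k'=y_2^2-y_3^2$, we obtain for fixed $t_1,t_1'$
$$\iint|J|\,dt_2\,dt_2'\lesssim R^{-3}\sum_{x,y}\frac R{\max(|k|,|k'|)}\lesssim R^2 .$$
As $|J|\lesssim R$, Eq. (10) gives $\|S[B]\|_2^2\lesssim R^{-1}T_0^2R^4=R^{-1/2}$.

The rest is divided into $O(\log R)$ annuli $|t|\asymp T\gg R^{1/6}$.

(d) *Nonordinary $t$ with $L(t)>R^{4/3}$.* By Eq. (5) this set has area $O(R^{1/3})$. Eq. (9) bounds its $L^1$ contribution by
$$\lesssim R^{-1/2}\big(R^{1/3}+TR^{-3/2}T_0^{-1/2}\big)\ll R^{-1/8}.$$

(e) *Other nonordinary $t$.* Here $A^2\lesssim R^{1/3}$ and $\mu(B)\ll1/R$. Eq. (14) gives $\|S[B]\|_2^2\lesssim R^{-1/9}$.

(f) *Ordinary $t$.* Here $A^2\lesssim R/T$, so
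$$\|S[B]\|_2^2\lesssim(T/R)^2\tau(B)^{2/3}+T^{-1/2}.\tag{15}$$

For any fixed $\delta>0$, Eq. (15) saves a power of $R$ unless $T\ge R^{1-\delta}$. That last range is the subject of Sec. IV.

The pair correlation needs nothing further. Terms sharing a coordinate contribute $\lesssim R^{-1}$, as before. The others give $R^{-1}\int\hat h(t/R)\prod_jF^{(j)}(\alpha_jt)\,dt$, where now $t$ is scalar and $F(t)=\theta_1(t)\theta_2(-t)+O(1)$ is the sum over $x_1\neq x_2$. The range $|t|\le T_0$ gives the main term up to $O(R^{-1/2})$. The range $T_0<|t|\le1$ has $L^1$ norm $\lesssim R^{-1}\int(1+1/(R|t|))^3dt\ll R^{-1/2}$. For $|t|,|t'|\geq1$ we have $|J|\lesssim1$ and, as in (c), $\iint|J|\lesssim R$. The squared $L^2$ norm of this part is thus $\lesssim R^{-1}$.

## IV. Cancellation in Products of Theta Sums

The function $J$ is essentially an average of six dilated theta sums. We show that it is small outside a very small set.

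For $f$ on $\mathbb T$ put $\Delta_hf(y)=f(y+h)\overline{f(y)}$. For probability measures $\mu_1,\dots,\mu_d$ on $\mathbb T$ define
$$U(f;\mu_1,\dots,\mu_d)=\int_{\mathbb T}\mathbb E_h\,\Delta_{h_1}\cdots\Delta_{h_d}f(y)\,dy\ \ge0.$$
The $h_b$ are independent, and the law $\nu_b$ of $h_b$ is that of the difference of two independent samples of $\mu_b$. Write $U_d(f)$ when every $\mu_b$ is Lebesgue measure; this is the $2^d$-th power of the Gowers norm. Fourier expansion in one direction at a time shows that $U_d(f)\le U(f;\mu_1,\dots,\mu_d)$.

We also use the box inequality, which follows from $d$ applications of Cauchy–Schwarz. If $|B_b|\le1$ and $B_b$ does not depend on $h_b$, then for independent variables $h_b$,
$$\Big|\mathbb E\,G(h)\prod_bB_b(h)\Big|^{2^d}\le\mathbb E_{h^0,h^1}\prod_{\epsilon\in\{0,1\}^d}\mathsf C^{|\epsilon|}G(h^\epsilon).\tag{16}$$
Here $h^0,h^1$ are independent copies of $h$, $h^\epsilon=(h_b^{\epsilon_b})_b$, and $\mathsf C$ is complex conjugation.

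### A. Uniformity of a truncated theta sum

Let $\mathsf G$ be the metaplectic double cover of $\mathrm{SL}_2(\mathbb R)$. Let $n(y)$ and $a(w)$ be its one-parameter subgroups acting on the upper half-plane by $z\mapsto z+y$ and $z\mapsto wz$. We use two standard facts.

The first comes from the Weil representation [13]. There are a lattice $\Gamma\ni n(1)$ and a smooth function $\Theta$ on $\Gamma\backslash\mathsf G$ with
$$\Theta(n(y)a(R^{-2}))=\tfrac12R^{-1/2}\sum_x\phi(x/R)e(yx^2),$$
where $x$ runs over all integers or all odd integers. The right side equals $\theta(y)+O(R^{-1/2})$. The function $\Theta$ changes sign under the nontrivial element of the kernel of $\mathsf G\to\mathrm{SL}_2(\mathbb R)$. It and its right derivatives are $O(\mathrm{ht}^{1/4})$, where $\mathrm{ht}$ is the height in the modular fundamental domain.

The second is polynomial mixing and equidistribution of closed horocycles [14]. Let $\|\Phi\|_k$ be the supremum of the right derivatives of $\Phi$ of order at most $k$, and let $dg$ be the invariant probability measure. There are $k$ and $0<c<1$ such that, for smooth $\Phi$ on $\Gamma\backslash\mathsf G$,
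$$\int\Phi(gn(h))\overline{\Phi(g)}\,dg=\Big|\int\Phi\,dg\Big|^2+O\big((1+|h|)^{-c}\|\Phi\|_k^2\big),\tag{17}$$
$$\int_0^1\Phi(n(y)a(R^{-2}))\,dy=\int\Phi\,dg+O(R^{-c}\|\Phi\|_k).\tag{18}$$

Let $0<\eta<1/4$. Choose a smooth $0\le\chi\le1$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Define $\theta^\flat(y)$ as the value of $\chi(\mathrm{ht}/R^{4\eta})\Theta$ at $n(y)a(R^{-2})$. Then $|\theta^\flat|\ll R^\eta$.

The cutoff acts only where $|qy-p|\le R^{-1-2\eta}$ for some integers $p$ and $1\le q\le R^{1-2\eta}$. This set has measure $O(R^{-4\eta})$, so the fourth moment bound gives
$$\int_{\mathbb T}|\theta-\theta^\flat|^2\lesssim R^{-2\eta}.\tag{19}$$

**Lemma 5.** *Put $f=\theta^\flat/(CR^\eta)$, with $C$ so large that $|f|\le1$ for every $R$. Then $|f'|\ll R^2$. For each $s$ there is $c_s>0$, independent of $\eta$, with $U_s(f)\ll R^{-c_s}$.*

*Proof.* We have $f(y)=\Psi(n(y)a(R^{-2}))$, where $\|\Psi\|_k\ll1$ and we may take $|\Psi|\le1$. The sign change gives $\int\Psi=0$. A shift of $y$ by $h/R^2$ is right translation by $n(h)$, which gives the derivative bound. We use $\Delta_h$ also for this translation.

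Take $\mu_b$ uniform on $[0,H_b/R^2]$, with $1=H_0\le H_1\le\dots\le H_s$. For $|h_b|\le H_b$ we have $\|\Delta_{h_1}\cdots\Delta_{h_b}\Psi\|_k\ll H_b^{2k}$. Put $w_b=\mathbb E_h|\int\Delta_{h_1}\cdots\Delta_{h_b}\Psi\,dg|$. Eqs. (17) and (18) give
$$w_0=0,\qquad w_b\le w_{b-1}+O(H_b^{-c}H_{b-1}^{4k}),\qquad U_s(f)\le w_s+O(R^{-c}H_s^{2k}).$$
Choose $H_s=R^{c/(4k)}$ and $H_{b-1}=H_b^{c/(8k)}$ for $b\ge2$. Every error is then a negative power of $R$. ∎

This is a quantitative form of the vanishing of the Host–Kra seminorms for mean-zero functions in a mixing system [15].

### B. Averages over dilations

Call a random probability measure $\mu$ on $\mathbb T$ *$K$-spread* if $\sum_{\xi\in\mathbb Z}(\mathbb E|\hat\mu(\xi)|^2)^2\le K$. The next lemma is a concatenation estimate in the sense of Tao and Ziegler [16]. Its doubling step is adapted from the quantitative versions in Ref. [17].

**Lemma 6.** *For each $d$ there are $s,C$ and $0<c\le1$ with the following property. If $\mu_1,\dots,\mu_d$ are $K$-spread, with arbitrary dependence, and $|f|\le1$, then*
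$$\mathbb E\,U(f;\mu_1,\dots,\mu_d)\le K^CU_s(f)^c.$$

*Proof.* For $d=1$, the left side is $\sum_\xi\mathbb E|\hat\mu_1(\xi)|^2|\hat f(\xi)|^2\le(KU_2(f))^{1/2}$.

Let $d\geq2$. Write $h=(h_1,\dots,h_{d-1})$ and $m=h_d$. Then $U=\int\bar f\,D$, where
$$D(y)=\mathbb E_{h,m}\,f(y+m)\prod_{0\neq\epsilon\in\{0,1\}^{d-1}}\mathsf C^{|\epsilon|}\Delta_mf(y+\epsilon\cdot h).$$
Cauchy–Schwarz gives $(\mathbb EU)^2\le\mathbb E\int D\overline{D'}$, where primes denote an independent copy.

Replace $y$ by $y-\sum h_b-\sum h_b'$. Apart from the two leading factors, every factor now misses one of the $2d-2$ variables $h_b,h'_b$. The two leading factors form a translate of $\Delta_{m-m'}f$. By Eq. (16) and Jensen's inequality,
$$(\mathbb EU)^{2^{2d-1}}\le\mathbb E\,U(\Delta_{m-m'}f;\nu,\nu'),\qquad\nu=(\nu_1,\dots,\nu_{d-1}).$$
The law $\nu_d*\nu_d'$ of $m-m'$ has a density whose expected squared $L^2$ norm is at most $K$. Since $0\le U\le1$, the right side is at most
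$$K^{1/2}\Big(\int_{\mathbb T}\mathbb E\,U(\Delta_mf;\nu,\nu')\,dm\Big)^{1/2}.$$

The $\nu_b$ are again $K$-spread, and $\nu'$ is independent of $\nu$. Apply the case $d-1$, with its constants $s,C,c$, first to $\nu'$ and then to $\nu$. For $|g|\le1$, Jensen's inequality gives
$$\mathbb E\,U(g;\nu,\nu')\le K^C\Big(\int_{\mathbb T^s}\mathbb E\,U(\Delta_{w_1}\cdots\Delta_{w_s}g;\nu)\,dw\Big)^c\le K^{2C}U_{2s}(g)^{c^2}.$$
Putting $g=\Delta_mf$ and integrating over $m$ produces $U_{2s+1}(f)^{c^2}$. This completes the induction. ∎

Now fix a sufficiently small absolute constant $\kappa>0$, and set $\eta=\kappa/1000$ and $\delta=\eta/10$.

**Lemma 7.** *Let $f$ be as in Lemma 5, or its conjugate, and let $f_1,\dots,f_5$ be $1$-periodic and bounded by $1$. Let $\beta_1,\dots,\beta_5$ be random numbers with $|\beta_b|\ll R^\eta$, each having a density $O(R^{1+\kappa})$. Let $\mathcal I$ be a random interval of length $\gg R^{1-\eta}$. Then*
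$$\mathbb E\,\Big|\frac1{|\mathcal I|}\int_{\mathcal I}f(y)\prod_{b=1}^5f_b(y/\beta_b)\,dy\Big|\ll R^{-\kappa/32}.$$

*Proof.* Put $n_0=\lfloor R^{1-\kappa}\rfloor$, and let $\mu_b$ be uniform on $\{n\beta_b:1\le n\le n_0\}$. Shifting $y$ by a sum of samples of the $\mu_b$ changes the average by $O(R^{-\kappa+2\eta})$. The $b$-th factor is unaffected by the $b$-th shift. By Eq. (16) and the periodicity of $f$, the average is
$$\ll U(f;\mu_1,\dots,\mu_5)^{1/32}+R^{-\kappa+2\eta}.$$
Convolve each $\mu_b$ with the uniform measure $\omega$ on $[0,R^{-2-\kappa}]$. Since $|f'|\ll R^2$, this changes $U$ by $O(R^{-\kappa})$.

We check that the new measures are spread. The law $\rho$ of $\beta_b$ modulo $1$ has $\sum_m|\hat\rho(m)|^2\ll R^{1+\kappa+\eta}$. Expanding the Fejér kernel gives, for $\xi\ne0$,
$$\big(\mathbb E|\widehat{\mu_b*\omega}(\xi)|^2\big)^2\ll|\hat\omega(\xi)|^4\Big(n_0^{-2}+n_0^{-1}\sum_{0<|n|<n_0}|\hat\rho(n\xi)|^2\Big).$$
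The first term sums to $O(R^{3\kappa})$. In the second, each $m=n\xi$ occurs with total weight $\lesssim1$. This follows from the divisor bound if $|m|\le R^4$, and from the decay of $\hat\omega$ otherwise. So the second term sums to $\lesssim R^{2\kappa+\eta}$, and the measures are $R^{4\kappa}$-spread for large $R$.

Lemmas 5 and 6 give $\mathbb EU\ll R^{-\kappa}+R^{4C\kappa-cc_s}$. The constants $C,c,c_s$ do not depend on $\kappa$, so this is $O(R^{-\kappa})$ when $\kappa$ is small. ∎

### C. The remaining frequencies

Consider the ordinary $t$ left in case (f), with $T\ge R^{1-\delta}$. There $A^2\lesssim R^\delta$. Take $F=F^{(1)}$ and $J=J^{(1)}$. Put $F^\flat(t)=\prod_i\theta_i^\flat(t_i)$, and define $J^\flat$ accordingly.

Eqs. (8) and (19), with the fourth moment bound on the other two factors, give $\int_{\mathbb T^2}|F-F^\flat|^2\lesssim R^{-2\eta}$. Let $\mathcal G$ consist of those remaining $t$ for which
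$$t_*\ge R^{1-\eta},\qquad\|F_t-F_t^\flat\|\le R^{-\eta/2}.$$
The other remaining $t$ form a set with $\mu\lesssim R^{-\eta+\delta}$, and hence $\tau\lesssim R^{-\eta+2\delta}$. Eq. (15) disposes of them.

On $\mathcal G\times\mathcal G$ we have $|J-J^\flat|\lesssim R^{(\delta-\eta)/2}$. Define
$$\mathcal E=\{(t,t')\in\mathcal G\times\mathcal G:\ |J(t,t')|>R^{-\eta/4}\},$$
so that $|J^\flat|>\frac12R^{-\eta/4}$ on $\mathcal E$. Write $|\cdot|_\mu$ for the measure $\mu\times\mu$. We claim that
$$|\mathcal E|_\mu\lesssim R^{-3-\kappa/2+\eta}.\tag{20}$$

Assume $|\mathcal E|_\mu>0$, and normalize this measure to a probability on $\mathcal E$. The six numbers $t_1,t_2,t_3,t_1',t_2',t_3'$ have ratios of modulus between constant multiples of $R^{-\eta}$ and $R^\eta$. The density of any one ratio exceeds $R^{1+\kappa}$ only on a set of length at most $R^{-1-\kappa}$. Let $\Xi$ be the union of these sets and their reciprocals. Then
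$$|\Xi|\ll R^{-1-\kappa+2\eta}.$$
At each point of $\mathcal E$, form a graph on the six numbers by joining two of them when their ratio lies in $\Xi$.

Suppose a given vertex, say $t_1$, is isolated with probability at least $1/12$. Condition on this event. The five ratios $\beta_b$ of $t_1$ to the other numbers then have densities at most $12R^{1+\kappa}$. Substitute $y=\alpha t_1$ in $J^\flat$. Lemma 7 gives $\mathbb E|J^\flat|\ll R^{6\eta-\kappa/32}$, which contradicts the lower bound on $\mathcal E$.

So on at least half of $\mathcal E$ the graph has no isolated vertex. We bound this half in three parts, with $\sigma=R^{-\kappa}$.

(1) *Two numbers of the same triple are joined.* Then $t$ or $t'$ lies in a set $B\subset\mathcal G$ with $\mu(B)\ll|\Xi|$. Eq. (12) gives $\mathcal H(B,\mathcal G)\lesssim R^{-3-1/4+3\delta}$. By Chebyshev's inequality, this part has measure $O(R^{-3-1/5})$.

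(2) *After some permutation of $t_1',t_2',t_3'$, the lines through $t$ and $t'$ meet at an angle below $\sigma$.* Permutations act linearly on the plane. These pairs are therefore covered by products $\mathcal S\times\mathcal S'$ of sectors of aperture $\asymp\sigma$, with bounded overlap in each factor. Use $2\mathcal H(\mathcal S,\mathcal S')\le\mathcal H(\mathcal S,\mathcal S)+\mathcal H(\mathcal S',\mathcal S')$, Eq. (13) and Chebyshev's inequality. This part has measure $\lesssim R^{\eta/2}\sigma^{1/2}/(TR^2)\le R^{-3-\kappa/2+\eta}$.

(3) *Neither holds.* The graph is bipartite on $3+3$ vertices, and none is isolated. A minimal edge cover consists either of three disjoint edges or of two stars with two edges each. Divide all the variables by $T$ and relabel within each triple.

In the case of two stars, the ratios $t_1'/t_1$, $t_2'/t_1$ and $t_2/t_3'$ lie in $\Xi$. Choosing $t_1,t_1',t_2',t_2$ in this order gives measure $O(|\Xi|^3)$.

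In the case of three edges, $\rho_i=t_i'/t_i\in\Xi$ for $i=1,2,3$. Change variables from $(t_1',t_2')$ to $(\rho_1,\rho_2)$; the Jacobian $|t_1t_2|$ is bounded. For fixed $t_1,\rho_1,\rho_2$,
$$\rho_3=\frac{\rho_1t_1+\rho_2t_2}{t_1+t_2},\qquad\Big|\frac{\partial\rho_3}{\partial t_2}\Big|=\frac{|t_1t_2'-t_2t_1'|}{|t_2|\,t_3^2}\gg\sigma .$$
The map $t_2\mapsto\rho_3$ is fractional linear and hence injective. The measure is $O(|\Xi|^3/\sigma)=O(R^{-3-2\kappa+6\eta})$.

This proves Eq. (20). Finally, apply Eq. (10) to $\mathcal G$. Outside $\mathcal E$, use $|J^{(1)}|\le R^{-\eta/4}$ and Eq. (12) for the other two factors. On $\mathcal E$, bound each factor by $\lesssim R^\delta$. We obtain
$$\|S[\mathcal G]\|_2^2\lesssim\frac{T^4}R\Big(\frac{R^{-\eta/4}}{TR^2}+R^{3\delta}|\mathcal E|_\mu\Big)\lesssim R^{-\eta/4}.$$
Every range of frequencies now has a power saving. Proposition 3 follows, and with it Theorems 1 and 2. ∎

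## V. Conclusion

For almost every three-dimensional box, the unperturbed levels have Poissonian triple correlation. With a central scatterer, $\limsup_{X\to\infty}P_X(s)=o(s)$ as $s\to0$ holds if and only if $\bar v^{-1}=O(\sqrt X)$. In that regime the upper bound is $O(s^2)$, the order found for the Gaussian orthogonal ensemble. In particular, every fixed nonzero formal strength produces level repulsion at high energy.

The resemblance to random matrices does not extend to long range. By Theorem 1, the number of unperturbed levels in a window of $\ell$ mean spacings has limiting variance $\ell$. Interlacing changes this number by at most one, so the perturbed variance is $\ell+O(\sqrt\ell)$ for large $\ell$, and not logarithmic. This makes precise a limitation on the spectral rigidity noted in Ref. [2].

We have not proved a lower bound of order $s^2$ in Theorem 2(i), nor the exact coefficient predicted in Ref. [3]. Both appear to require control of four-level clusters. The theorems also do not identify an explicit box, and they do not treat a scatterer away from the center.
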